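# Maximal violation of Leggett–Garg inequalities in the quantum field theory of neutrino mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly the flavor charge of mixed Dirac fields can violate Leggett–Garg inequalities in Wigner form. The known field-theoretical violation involves one momentum mode and cannot exceed 1/4. We prove that the total flavor charge reaches the algebraic maximum 1 in the infinite-volume limit. This holds for any number of flavors, any nonzero mixing and all time spacings outside a discrete set, in both the flavor and the mass vacuum. A new uncertainty bound limits the one-particle approximation to 1/3 and shows that, for a two-flavor neutrino, our rate of convergence is optimal up to a logarithmic factor. In a fixed volume, suitable partial charges approach the algebraic maximum at any prescribed spacing, in every state of the flavor Fock space. With strictly two-outcome measurements they approach 1/4, however small the mixing.

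*Introduction* – Flavor oscillations preserve quantum coherence over macroscopic distances, which makes neutrinos a natural testing ground for the Leggett–Garg inequalities [1]. A violation of an inequality of this type has been inferred from MINOS data [2]. In the one-particle approximation, the Wigner form of the inequalities [3] and the no-signaling-in-time conditions have been studied for two and three flavors [4,5].

Blasone, Illuminati, Petruzziello and Smaldone [6] carried the problem over to the quantum field theory of mixing [7,8]. For two flavors, they bounded the violation $\mathcal W$ by a flavor–mass uncertainty function $\mathcal F\le 1/4$, and exhibited parameters for which $\mathcal W$ is larger than in quantum mechanics. They compared this with the theorem of Summers and Werner, according to which quantum fields violate Bell inequalities maximally, even in the vacuum [9]. Their calculation, however, involves only the mode occupied by the neutrino, and stays far below the algebraic maximum $\mathcal W=1$.

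For scalar fields, two-time inequalities have been studied with two-outcome measurements [10,11]. Outside field theory, Budroni and Emary showed that a large precessing spin approaches the algebraic maximum at tuned times, if the measurement resolves all its levels [12]. Schild and Emary bounded the related quantum witness by the number of outcomes [13]. The interpretation of such resolved measurements has recently been questioned [14], so we treat the two-outcome case as well.

The first result of this letter is an uncertainty bound on $\mathcal W$ for any number of flavors and modes and for arbitrary times. It gives the ceiling 1/3 in the one-particle approximation, and shows that $\mathcal W\to1$ requires a diverging flavor uncertainty.

The second and main result is that the total flavor charge does give $\mathcal W\to1$, with no tuning of masses, mixing or times. The commutator in the flavor uncertainty relation grows like the volume, and this forces the violation.

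Finally, we show that partial charges give a maximal violation in every state of the flavor Fock space, which is a temporal counterpart of the state independence found in Ref. [9].

*Flavor charges and vacua* – Consider $n\ge2$ Dirac fields with $\mathcal L=\bar\nu(i\gamma^\alpha\partial_\alpha-M)\nu$. The mass matrix $M$ is Hermitian, possibly complex, with eigenvalues in $(0,m]$. We assume only that the electron flavor mixes:

$$\sigma_M^2\equiv\sum_{\rho\ne e}|M_{e\rho}|^2>0 .\tag{1}$$

For two flavors, $\sigma_M^2=m_{e\mu}^2$ is the mass-charge variance of Ref. [6].

We quantize in a periodic cube of volume $V$. A *mode* $\kappa$ is a momentum $\mathbf k$ together with a helicity. It carries a column $\nu_\kappa$ of $2n$ fermionic annihilation operators, with one-particle Hamiltonian

$$h=k\,\tau_z+\tau_xM,\qquad k=|\mathbf k| .\tag{2}$$

The Pauli matrices act on chirality: $\tau_x=\gamma^0$, and $\tau_z$ is $\gamma_5$ times the sign of the helicity.

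Let $F_\rho$ project on the flavor $\rho$, and set $E=1\otimes F_e$ and $E_t=e^{iht}Ee^{-iht}$. The normal-ordered electron charge of a set $\Lambda$ of $N$ modes is

$$Q(t)=\sum_{\kappa\in\Lambda}\big(\nu_\kappa^\dagger E_t\,\nu_\kappa-1\big).\tag{3}$$

Each mode contributes $-1$, $0$ or $1$. When $\Lambda$ is the ball $k\le K$, Eq. (3) is the *total charge* $\int d^3x:\!\nu_e^\dagger\nu_e\!:$ with cutoff $K$, and $N/V\to K^3/3\pi^2$. For two flavors, the observable $Q_e-Q_\mu$ of Ref. [6] differs from $2Q$ only by the conserved lepton number.

The flavor vacuum [7] and the mass vacuum are Slater determinants. In each mode they fill, respectively, the range of

$$P_f=\frac12\sum_\rho\Big(1-\frac{k\tau_z+\tilde m_\rho\tau_x}{\tilde\omega_\rho}\Big)F_\rho ,\qquad P_m=\frac12\Big(1-\frac{h}{\sqrt{k^2+M^2}}\Big).\tag{4}$$

Here $\tilde\omega_\rho=(k^2+\tilde m_\rho^2)^{1/2}$, and the $\tilde m_\rho\in(0,m]$ are arbitrary. Ref. [6] uses $\tilde m_e=m_1$ and $\tilde m_\mu=m_2$. Note that $[P_f,E]=0$ and $[P_m,h]=0$.

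We need three standard facts. First, in a Slater state with a projector $P$ in each mode, the mean and variance of the charge are

$$\langle Q(t)\rangle=\sum_\kappa(\operatorname{tr}PE_t-1),\qquad \sigma^2(t)=\frac12\sum_\kappa\|[E_t,P]\|_2^2\le N ,\tag{5}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Second, in such a state

$$\Pr\big(|Q-\langle Q\rangle|\ge x\big)\le2e^{-x^2/2N},\qquad \Pr(Q=q)\le1/\sigma .\tag{6}$$

The first bound is Hoeffding's inequality for $N$ independent variables in $[-1,1]$ [15]. For the second, the determinant formula of counting statistics [16] gives

$$\langle e^{i\chi Q}\rangle=e^{-iN\chi}\prod_l(1-n_l+n_le^{i\chi}),$$

where the $n_l$ are the eigenvalues of the matrices $PE_tP$, and $\sigma^2=\sum_l n_l(1-n_l)$. Hence

$$|\langle e^{i\chi Q}\rangle|\le e^{-2\sigma^2\sin^2(\chi/2)}\le e^{-2\sigma^2\chi^2/\pi^2}\qquad(|\chi|\le\pi),$$

and Fourier inversion gives $\Pr(Q=q)\le\sqrt{\pi/8}/\sigma$.

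Third, $Q(t)$ has integer spectrum. If $\Pi_q$ are its spectral projectors, a measurement whose outcome is not read therefore acts as a random rotation:

$$\sum_q\Pi_q\varrho\,\Pi_q=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{i\phi Q(t)}\varrho\,e^{-i\phi Q(t)} .\tag{7}$$

Each rotation acts mode by mode, and sends $P$ to $e^{i\phi E_t}Pe^{-i\phi E_t}$.

*Flavor uncertainty relations* – The charges at different times obey the Robertson relation

$$\sigma(t)\,\sigma(2t)\ge\frac c2,\qquad c\equiv\big|\langle[Q(2t),Q(t)]\rangle\big|=\Big|\sum_\kappa\operatorname{tr}P[E_{2t},E_t]\Big| .\tag{8}$$

We show that $c$ is extensive, and that it controls the back-action of a measurement.

**Lemma 1.** *Let $Q$ be the total charge, with $K>2m$. In either vacuum, $c/V$ tends to a limit $\gamma(t)$ as $V\to\infty$. This limit is positive for all $t>0$ outside a closed discrete set, and in particular for all small $t>0$.*

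*Proof.* The sum in Eq. (8) is a Riemann sum, so

$$\gamma(t)=\frac1{\pi^2}\Big|\int_0^Kk^2\,\operatorname{tr}P[E_{2t},E_t]\,dk\Big| .$$

The integral is an entire function of $t$. It suffices to show that it is nonzero for small $t>0$.

Consider first the flavor vacuum. Since $[P_f,E]=0$, we have $\operatorname{tr}P_f[E,X]=0$ for every $X$. Expanding $E_t=E+tE'+t^2E''/2+\dots$ then gives

$$\operatorname{tr}P_f[E_{2t},E_t]=-t^3\operatorname{tr}P_f[E',E'']+O(t^4).$$

Set $Y=i[M,F_e]$ and $\Xi=[Y,[M,Y]]$. From Eq. (2),

$$E'=\tau_xY,\qquad E''=-2k\tau_yY+i[M,Y],\qquad [E',E'']=-4ik\tau_zY^2+i\tau_x\Xi .$$

Therefore $\operatorname{tr}P_f[E',E'']=iG(k)$, with

$$G(k)=\sum_\rho\frac{4k^2(Y^2)_{\rho\rho}-\tilde m_\rho\Xi_{\rho\rho}}{\tilde\omega_\rho}.$$

The matrix $Y$ is Hermitian, and $\operatorname{tr}Y^2=2\sigma_M^2$. With $M'=M-m/2$ we have $\Xi=2YM'Y-Y^2M'-M'Y^2$ and $\|M'\|\le m/2$. The trace norm of $\Xi$ is thus at most $4m\sigma_M^2$. Using $k^2/\tilde\omega_\rho\ge k-m$ and $\tilde m_\rho\le\tilde\omega_\rho$, we obtain $G\ge4\sigma_M^2(2k-3m)$, and so

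$$\int_0^Kk^2G\,dk\ge2\sigma_M^2K^3(K-2m)>0 .$$

In the mass vacuum, stationarity gives

$$\operatorname{tr}P_m[E_{2t},E_t]=-2i\sum_{a,b}|E_{ab}|^2\sin[(\varepsilon_b-\varepsilon_a)t],$$

where $a$ runs over the negative and $b$ over the positive eigenvalues of $h$. All the sines are positive for $0<2t\sqrt{K^2+m^2}<\pi$. If all the $E_{ab}$ vanished for some $k>0$, then $E$ would commute with $P_m$. The $\tau_z$ component of $P_m$ would make $F_e$ commute with $(k^2+M^2)^{-1/2}$, hence with $M$, contrary to Eq. (1). ∎

**Lemma 2.** *Let $c>0$, and let $j(\phi)$ be the change in $\langle Q(2t)\rangle$ caused by the rotation $e^{i\phi Q(t)}$. For uniformly distributed $\phi$, any real $d$ and any $x>0$,*

$$\Pr\big(|j-d|\le x\big)\le\sqrt{x/c},\qquad \Pr\big(|j|\le x\big)\le2x/c .\tag{9}$$

*Proof.* Because $E_t$ is a projector,

$$e^{i\phi E_t}Pe^{-i\phi E_t}=P+i\sin\phi\,[E_t,P]-(1-\cos\phi)\,[E_t,[E_t,P]] .$$

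Taking the trace with $E_{2t}$ and summing over the modes gives

$$j(\phi)=a\sin\phi+b(1-\cos\phi),\qquad |a|=c .\tag{10}$$

Thus $j$ is a shifted sinusoid of amplitude $A=\sqrt{a^2+b^2}\ge c$. For $-\pi/2\le\alpha\le\beta\le\pi/2$ one has

$$\sin\beta-\sin\alpha\ge2\sin^2\tfrac{\beta-\alpha}2\ge2\big(\tfrac{\beta-\alpha}\pi\big)^2 .$$

Since $(\beta-\alpha)/\pi$ is the probability that the sine of a uniform angle lies between $\sin\alpha$ and $\sin\beta$, the first bound follows.

For the second, write $j=2A\sin(\phi/2)\sin(\phi/2+\xi)$, with $A\sin\xi=a$. The moduli of the two sines add up to at least $|\sin\xi|$, so $|j|$ is at least $c$ times the smaller of them. Each modulus is at most $y$ with probability at most $y$. ∎

Equation (10) is a Josephson effect between flavors, based on the familiar complementarity of number and phase [17]. Measuring the charge randomizes the relative phase of the flavor fields, and the mixing term then transfers a charge of order $V$. The spontaneous fluctuations are only of order $\sqrt V$.

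*Leggett–Garg inequalities in quantum field theory* – Let $O=\pm1$ be a function of the charge, the same at all times. In each run the charge is measured projectively at two of the times $t_0=0<t_1<t_2$, and $O$ is computed from the outcomes. For any signs $s_i$, macrorealism implies [3,6]

$$\mathcal W_{s_0s_1s_2}\equiv\Pr(O_1{=}s_1,O_2{=}s_2)-\Pr(O_0{=}s_0,O_1{=}s_1)-\Pr(O_0{=}{-s_0},O_2{=}s_2)\le0 .\tag{11}$$

The algebraic maximum of $\mathcal W$ is 1. We call the measurement *two-outcome* if it uses only the two spectral projectors of $O$.

Ref. [6] evaluates $\mathcal W_{+++}$ at $t_1=t$, $t_2=2t$ for a muon neutrino, with $\Lambda$ reduced to the neutrino's own mode. Three of the four levels of that mode are filled, so the charge is 0 or 1. The bound obtained there is $\mathcal W\le\mathcal F=\sigma^2(t)-\mathcal C^2/4$, with

$$\mathcal C=\big|\sin2\theta\,(|U_{\mathbf k}|^2S_-+|V_{\mathbf k}|^2S_+)\big|,\qquad S_\pm=\sin[(\omega_2\pm\omega_1)t].$$

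Here $\omega_{1,2}$ are the energies of the mass eigenstates, and the Bogoliubov coefficients satisfy $|U_{\mathbf k}|^2+|V_{\mathbf k}|^2=1$.

This bound can be tightened at once. The formulas of Ref. [6] give $\mathcal W=\sigma^2(t)-\sin^22\theta\,(|U_{\mathbf k}|^2S_-^2+|V_{\mathbf k}|^2S_+^2)$, that is,

$$\mathcal W=\sigma^2(t)-\mathcal C^2-\sin^22\theta\,|U_{\mathbf k}V_{\mathbf k}|^2(S_--S_+)^2\le\mathcal F-\tfrac34\mathcal C^2,$$

with equality in the one-particle limit $V_{\mathbf k}=0$. Beyond one mode, the following bound holds.

**Theorem 1.** *Let the initial state $|\psi\rangle$ be an eigenstate of $Q(0)$. Let $p_q$ be the distribution of $Q(t_1)$, let $B$ be the set of outcomes with $O=s_1$, and let $p=\sum_{q\in B}p_q$. Then*

$$\mathcal W\le\mathcal T\equiv\sum_{q\in B}\frac{z\,p_q}{z+p_q},\qquad\text{where}\qquad\frac{1-p}z+\sum_{q\in B}\frac{p_q}{z+p_q}=1 .\tag{12}$$

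*Here $z$ is the positive root, and $\mathcal T=0$ if there is none. In particular,*

$$\mathcal W\le1-\frac1{4+16\,\sigma(t_1)} .\tag{13}$$

*For a two-outcome measurement, $\mathcal W\le1/3$.*

*Proof.* The outcome $O_0$ is certain, and the measurement at $t_0$ does not change the state. If $O_0=s_0$, then $\mathcal W=\Pr(s_1,s_2)-\Pr(s_1)\le0$. Otherwise $\mathcal W=\operatorname{Tr}\Pi X$, where $\Pi$ projects on $O_2=s_2$ and

$$X=D-|\psi\rangle\langle\psi|,\qquad D=\sum_{q\in B}\Pi_q|\psi\rangle\langle\psi|\Pi_q .$$

As in Ref. [13], we maximize over all projectors $\Pi$. The maximum is the sum of the positive eigenvalues of $X$.

Since $D\ge0$, the operator $X$ has at most one negative eigenvalue $-z$, and $z\le1$. This eigenvalue is determined by $\langle\psi|(D+z)^{-1}|\psi\rangle=1$, which is the equation in (12). If there is none, then $X\ge0$ and $\operatorname{Tr}X=p-1\le0$, so $X=0$. If there is one, the maximum is $p-1+z$. Multiplying the equation for $z$ by $z$ shows that this equals $\mathcal T$.

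Next, $z\le1$ gives

$$1-\mathcal T=\sum_{q\notin B}p_q+\sum_{q\in B}\frac{p_q^2}{z+p_q}\ge\frac12\sum_qp_q^2 .$$

By Chebyshev's inequality, a probability of at least 3/4 is carried by at most $4\sigma+1$ integers. Hence $\sum_qp_q^2\ge9/[16(4\sigma+1)]$, which implies Eq. (13).

For a two-outcome measurement the same argument applies with a single element in $B$. Then $\mathcal T=zp/(z+p)\le(z+p)/4=(1+\mathcal T)/4$, so $\mathcal T\le1/3$. ∎

In the one-particle approximation the electron charge is 0 or 1, whatever the number of flavors. The ceiling 1/3 therefore applies to it, and also to the one-mode setting of Ref. [6]. (The same number occurs for the two-time Wigner inequality [18].) The ceiling is attained by a single muon neutrino. At $\theta=\pi/4$ and equal spacings, $\mathcal W_{++-}=x^2-(1-2x)^2$, where $x$ is the transition probability at time $t$, and this equals 1/3 at $x=2/3$.

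One mode thus cannot beat the quantum mechanical ceiling. The total charge can. From now on, $t_1=t$ and $t_2=2t$.

**Theorem 2.** *Let $Q$ be the total charge, with $K>2m$, and let $t$ lie outside the discrete set of Lemma 1. Let the initial state be the flavor vacuum or the mass vacuum, modified arbitrarily in at most $r$ modes, with $r$ fixed. Let $\bar q_1$ and $\bar q_2$ be the vacuum means of $Q(t)$ and $Q(2t)$, and let $w=2\sqrt{N\ln N}$. Define*

$$O(q)=+1\quad\Longleftrightarrow\quad|q|>r\ \text{ and }\ \min_{i=1,2}|q-\bar q_i|\le w .$$

*Then, as $V\to\infty$,*

$$1-\mathcal W_{++-}=O\big((\ln V/V)^{1/4}\big).\tag{14}$$

*If $M$ is real, or if the vacuum is the mass vacuum, the exponent improves to 1/2.*

*Proof.* Evolution and rotations act mode by mode. In every state used below, the charge is therefore the sum of two independent terms. One comes from the modified modes and is bounded by $r$. The other comes from a Slater state, and its mean and variance differ by at most $r$ from those of the correspondingly rotated vacuum.

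*(i) No earlier measurement.* By Eq. (6), for large $N$ the charge lies within $w$ of its vacuum mean, except with probability $2/\sqrt N$. By Eqs. (5) and (8), both $\sigma(t)$ and $\sigma(2t)$ are at least $c/(2\sqrt N)$ in the vacuum. This is of order $\sqrt V$ by Lemma 1. Equation (6) then gives $\Pr(|Q|\le r)=O(V^{-1/2})$. Hence $O=+1$ at either time, except with probability $O(V^{-1/2})$.

*(ii) An earlier measurement at $t$.* Use Eq. (7). For each $\phi$, the charge at $2t$ lies within $w$ of $\bar q_2+j(\phi)$, except with probability $2/\sqrt N$. Apart from this exception, $O_2=+1$ requires $|j|\le2w$ or $|j-(\bar q_1-\bar q_2)|\le2w$. By Lemma 2, the probability $\eta$ of $O_2=+1$ obeys

$$\eta\le\frac2{\sqrt N}+2\sqrt{\frac{2w}c},\qquad\text{and}\qquad\eta\le\frac2{\sqrt N}+\frac{4w}c\quad\text{if }\bar q_1=\bar q_2 .$$

Together with (i), this gives $\Pr(O_1{=}{+},O_2{=}{-})\ge1-\eta-O(V^{-1/2})$.

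*(iii) The subtracted terms.* Over the flavor vacuum $|Q(0)|\le r$, so $\Pr(O_0{=}{+},O_1{=}{+})=0$. Rotations generated by $Q(0)$ leave the vacuum modes unchanged, so (i) gives $\Pr(O_0{=}{-},O_2{=}{-})=O(V^{-1/2})$.

The mass vacuum is stationary, so there the estimates (i) and (ii) also hold with all times shifted by $-t$. They bound $\Pr(O_0{=}{-})$ by $O(V^{-1/2})$, and they give for $\Pr(O_0{=}{+},O_1{=}{+})$ the same bound as for $\eta$. Since $w/c=O(\sqrt{\ln V/V})$, Eq. (14) follows.

*(iv) The improved exponent.* It remains to check that $\bar q_1=\bar q_2$ in the two special cases. In the mass vacuum this follows from stationarity. For real $M$, let $J$ be $\tau_y$ times complex conjugation. This antiunitary map anticommutes with $h$, commutes with $E_t$, and sends $P_f$ to $1-P_f$. Hence $\operatorname{tr}P_fE_t=\frac12\operatorname{tr}E_t=1$, and $\bar q_1=\bar q_2=0$. ∎

The muon neutrino of Ref. [6] is a case with $r=1$ and real $M$. Combining Theorem 2 with Eq. (13) and $\sigma\le\sqrt N$, we find for this state, at large $V$,

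$$\boxed{\ \frac{C_1}{\sqrt V}\ \le\ 1-\mathcal W_{++-}\ \le\ C_2\sqrt{\frac{\ln V}V}\ }\tag{15}$$

with positive constants $C_1$ and $C_2$. The lower bound holds for every choice of $O$, so the rate is optimal up to the factor $\sqrt{\ln V}$. The other modes add nothing to the mean charge, which is why they are absent from the oscillation formula. They nevertheless dominate the sequential statistics.

We now keep the volume fixed, return to the signs $(+,+,+)$ of Ref. [6], and remove the restrictions on the state and on $t$.

**Theorem 3.** *Fix $V$ and any $t>0$. For each of the following statements there are finite sets of modes $\Lambda_\epsilon$, independent of the state, such that the statement holds as $\epsilon\to0$ for every density matrix on the flavor Fock space.*

*(a) With $O=+1$ if and only if $Q\ne0$, one has $\mathcal W_{+++}\to1$.*

*(b) With two-outcome measurements of a suitable function $O_\epsilon(Q)$, one has $\mathcal W_{+++}\to1/4$.*

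*Proof.* Set $\lambda=1/\epsilon$, and let $\delta$ be an angle to be fixed below. Choose modes such that

$$k\ge\frac1\epsilon,\qquad\operatorname{dist}\big(kt-\tfrac\pi2-\delta,\ \pi\mathbb Z\big)\le\epsilon,\qquad\lambda\le\sum_{\kappa\in\Lambda_\epsilon}\frac{\sigma_M^2}{k^2}\le\lambda+1 .\tag{16}$$

This is possible for small $\epsilon$. A ball of radius $R$ contains $\frac43\pi R^3+O(R^{3/2})$ integer points [19]. For large $l$, the $l$-th shell allowed by the second condition therefore contains a number of modes asymptotically proportional to $l^2$. Thus $\sum k^{-2}$ diverges over the allowed modes, while its individual terms are at most $\epsilon^2$.

In any state on the flavor Fock space, the probability that all modes with $k\ge1/\epsilon$ are unexcited tends to 1. The reduced state on $\Lambda_\epsilon$ then approaches the flavor vacuum in trace norm. It suffices to treat the vacuum $|\psi\rangle$, for which $Q(0)=0$. All error terms below are uniform in $\delta$ and $\phi$.

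Let $\Delta=M-\operatorname{diag}(\tilde m_\rho)$ and $\Omega=\sqrt{k^2+M^2}$. Equations (2) and (4) give

$$L\equiv P_f-P_m=\frac{\tau_x\Delta}{2k}+O(k^{-2}),$$

$$u\equiv e^{-iht}=\cos\Omega t-i\frac h\Omega\sin\Omega t=\pm e^{-i(\pi/2+\delta)\tau_z}+O(\epsilon).$$

In the Schrödinger picture, write the projector of a mode as $P_f+X$, with

$$X=\tau_+Z+\tau_-Z^\dagger+O(\epsilon/k),\qquad \tau_\pm=\tfrac12(\tau_x\pm i\tau_y),$$

where $Z=O(1/k)$ is a matrix in flavor space. Since $u$ commutes with $P_m$, evolution for a time $t$ sends $X$ to $u(L+X)u^\dagger-L$. On $Z$ it acts as

$$Z\mapsto\zeta Z+(\zeta-1)\frac\Delta{2k},\qquad\zeta=-e^{-2i\delta}.$$

A rotation leaves $P_f$ invariant and sends $Z$ to $gZg^\dagger$, with $g=e^{i\phi F_e}$. Starting from $Z=0$, we obtain at time $t$, and at time $2t$ after a rotation at $t$,

$$Z_1=\frac{\zeta-1}{2k}\,\Delta,\qquad Z_2=\frac{\zeta-1}{2k}\big(\Delta+\zeta\,g\Delta g^\dagger\big).\tag{17}$$

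The variance of the charge of one mode is $\frac12\|[E,X]\|_2^2$. Its mean is $\operatorname{tr}EX=\operatorname{tr}E(1-2P_f)X^2$, where we used $X=P_fX+XP_f+X^2$ and $[E,P_f]=0$. Since $1-2P_f=\tau_z+O(1/k)$, the variance and the mean are, respectively,

$$\sum_{\rho\ne e}\big(|Z_{e\rho}|^2\pm|Z_{\rho e}|^2\big)+O(\epsilon/k^2).$$

Summed over the modes, the errors are $O(\epsilon\lambda)=O(1)$. Up to such errors, Eq. (17) yields

$$\langle Q(t)\rangle=0,\qquad\sigma^2(t)=2\lambda\cos^2\delta ,\tag{18}$$

$$\langle Q(2t)\rangle_\phi=-4\lambda\cos^2\delta\,\sin2\delta\,\sin\phi,\qquad\sigma_\phi^2(2t)=4\lambda\cos^2\delta\,(1-\cos2\delta\cos\phi).\tag{19}$$

*(a)* Take $\delta=0$, so that $2t$ is an approximate revival time, as in the spin model of Ref. [12]. With no measurement at $t$ we have $Z_2=0$, hence $X=O(\epsilon/k)$. The mean and the variance are quadratic in $X$, so

$$\Pr(Q(2t)\ne0)\le\langle Q^2(2t)\rangle=O(\epsilon^2\lambda)=O(\epsilon).$$

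By Eqs. (6) and (18), $\Pr(Q(t)=0)=O(\lambda^{-1/2})$. After a measurement at $t$, Eq. (19) gives $\sigma_\phi^2=8\lambda\sin^2(\phi/2)+O(1)$. By Eqs. (6) and (7), the probability of $Q(2t)=0$ is then at most

$$\int_0^{2\pi}\frac{d\phi}{2\pi}\,\min(1,1/\sigma_\phi)=O(\lambda^{-1/2}\ln\lambda).$$

Since $O_0=-1$ with certainty, $1-\mathcal W_{+++}=O(\lambda^{-1/2}\ln\lambda)$.

*(b)* Take $\delta=\lambda^{-1/4}$. The function $f(q)=\cos(\pi q/2)+\sin(\pi q/2)$ equals $\pm1$ on the integers. Define

$$O_\epsilon(q)=\begin{cases}-1,&|q|\le\lambda^{3/8},\\ f(q),&\lambda^{3/8}<|q|\le\lambda^{5/8},\\ +1,&|q|>\lambda^{5/8}.\end{cases}$$

Let $\Pi_+(t)$ project on $O_\epsilon(Q(t))=+1$. We use Eqs. (6), (18) and (19) together with Chebyshev's inequality.

At time $t$, the charge has mean $O(1)$ and spread of order $\lambda^{1/2}$. It lies in the middle range with probability tending to 1, so

$$\Pi_+(t)|\psi\rangle=\tfrac12|\psi\rangle+\tfrac12f(Q(t))|\psi\rangle+o(1).$$

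In the state $|\psi\rangle$, the charge at $2t$ has mean $O(1)$ and spread $O(\lambda^{1/4})$. Hence $\Pi_+(2t)|\psi\rangle=o(1)$.

The unit vector $f(Q(t))|\psi\rangle$ is a fixed linear combination of the two states $e^{\pm i\pi Q(t)/2}|\psi\rangle$. In each of them, the charge at $2t$ has a mean of modulus $\sim8\lambda^{3/4}$ and a spread $O(\lambda^{1/2})$. So $\Pi_+(2t)$ leaves this vector unchanged up to $o(1)$. As $O_0=-1$ with certainty,

$$\mathcal W_{+++}=\|\Pi_+(2t)\Pi_+(t)\psi\|^2-\|\Pi_+(2t)\psi\|^2\to\tfrac14 .\qquad∎$$

The observable in (a) reduces to that of Ref. [6] on the neutrino's own mode, and the inequality and the times are the same. Only the set of modes has changed.

Part (b) uses no degeneracy-breaking measurement, so the objection of Ref. [14] does not apply to it. For comparison, let $S=\sin^22\theta$ and $x=\sin^2[(\omega_2-\omega_1)t/2]$. The two-flavor quantum mechanical value is

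$$\mathcal W_{+++}=Sx\,[(4-S)x-3]\le S(1-S),$$

by convexity in $x$. This is strictly below 1/4 unless $S=1/2$. The one-mode value of Ref. [6] is at most $S$. Both vanish with the mixing, whereas the limit in (b) does not depend on it.

*Conclusions and outlook* – The flavor charge of mixed Dirac fields violates the Wigner form of the Leggett–Garg inequalities up to the algebraic maximum. The excess over quantum mechanics found in Ref. [6] for particular parameters thus becomes a gap between 1 and 1/3, for any nonzero mixing and any number of flavors. Quantum uncertainty acts on both sides: the variance of the charge bounds the violation from above, and the commutator in Eq. (8) bounds it from below. Theorem 2 holds in both vacua, so it does not depend on the disputed choice between the flavor and mass representations [20].

These statements concern ideal measurements, and the effect is carried by the vacuum modes. We make no prediction for existing oscillation experiments. By Theorem 1, values above 1/3 in a flavor eigenstate require a measurement with more than two outcomes. The macrorealist bound (11) then assumes that this measurement of the charge is noninvasive.

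Two questions remain open. The first is whether two-outcome measurements can reach 1/3 at arbitrarily small mixing. The second is whether the maximum persists for charges confined to a bounded region of space. Our observables are selected in momentum, and a local version would complete the analogy with the Summers–Werner theorem.
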